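\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}

\title{The Cayley isomorphism property for groups containing $C_2^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is a DCI-group if any two isomorphic Cayley digraphs over it are related by a group automorphism. Ryabov showed that $C_2^5\times C_p$ has this property for every odd prime $p$. We prove that a finite group containing $C_2^3$ is a DCI-group if and only if it embeds in $C_2^5\times C_p$ or in $C_2^4\times C_p\times C_q$, where $p$ and $q$ are odd primes, possibly equal. This disproves the conjecture of Kov\'acs and Muzychuk that a direct product of DCI-groups of coprime orders is a DCI-group. We also give counterexamples of odd order and nonabelian counterexamples.
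\\
\\
\textbf{Keywords}: Cayley digraphs, DCI-groups, Schur rings.
\\
\textbf{MSC}: 05C25, 05C60, 20B25.
\end{abstract}

\maketitle

\section{Introduction}

For a subset $S$ of a finite group $G$, the \emph{Cayley digraph} $\cay(G,S)$ has vertex set $G$ and arcs $(g,sg)$, where $g\in G$ and $s\in S$. One calls $G$ a \emph{DCI-group} if $\cay(G,S)\cong\cay(G,T)$ always implies that some automorphism of $G$ takes $S$ to $T$. If this is required only for inverse-closed sets, then $G$ is called a \emph{CI-group}. Both properties pass to subgroups. The classification problem for these groups grew out of a question of \'Ad\'am~\cite{Adam} and was posed by Babai and Frankl~\cite{BF}. A recent account is given by P\'alfy~\cite{Pal}.

By a theorem of Muzychuk~\cite{M1,M2}, the cyclic group $C_n$ is a DCI-group exactly when $n$ is square-free or twice a square-free number. The group $C_p^k$, where $p$ is a prime, is a DCI-group for $k\leq 5$~\cite{CLi,FK}, whereas $C_2^6$ is not~\cite{Now}. Kov\'acs and Muzychuk~\cite{KM} conjectured that a direct product of DCI-groups of coprime orders is a DCI-group. The conjecture is listed as open in~\cite[Conjecture~1]{Pal}. It has been confirmed for the coprime products $C_p^2\times C_q$~\cite{KM}, $C_p^3\times C_q$~\cite{MS}, $C_p^4\times C_q$~\cite{KR}, $Q_8\times C_p$~\cite{Som2}, and for $C_p^2\times C_q^2$ and $C_p^2\times C_n$ with $n$ square-free~\cite{KMPRS}. For abelian groups of cube-free order, Wu, Qin, Yu, and Gao~\cite{WQYG} reduced the isomorphism problem to Sylow subgroups under a hypothesis on block systems.

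Our starting point is the theorem of Ryabov~\cite{Ry} that $C_2^5\times C_p$ is a DCI-group for every odd prime $p$. We extend it to the following classification.

\begin{theo}\label{main}
A finite group containing $C_2^3$ is a DCI-group if and only if it is isomorphic to a subgroup of $C_2^5\times C_p$ or of $C_2^4\times C_p\times C_q$ for some odd primes $p$ and $q$, not necessarily distinct.
\end{theo}

The new ingredients are the next two theorems.

\begin{theo}\label{positive}
For all odd primes $p$ and $q$, not necessarily distinct, $C_2^4\times C_p\times C_q$ is a DCI-group.
\end{theo}

\begin{theo}\label{negative}
Let $p_1,\ldots,p_5$ be odd primes, not necessarily distinct. None of the following is a DCI-group:

$(1)$ $C_2^3\times C_{p_1}\times C_{p_2}\times C_{p_3}$;

$(2)$ $C_2^5\times C_{p_1}\times C_{p_2}$;

$(3)$ $C_3^5\times C_{p_1}\times\cdots\times C_{p_5}$, where $p_i\equiv 1\pmod 3$ for all $i$;

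$(4)$ $Q_8\times C_{p_1}\times C_{p_2}\times C_{p_3}$;

$(5)$ $Q_8\times C_3\times C_{p_1}$, where $p_1\equiv 1\pmod 3$.

\noindent If $p_i\equiv 1\pmod 4$ for all $i$, then the groups in $(1)$ and $(2)$ are not even CI-groups.
\end{theo}

A Sylow $2$-subgroup of a DCI-group is elementary abelian, $C_4$, or $Q_8$ (see~\cite{Pal}). Hence Theorem~\ref{main} determines all DCI-groups of order divisible by~$16$ and all abelian DCI-groups of order divisible by~$8$. In particular, the description of DCI-groups of order $32p$ in~\cite{Ry} extends to all multiples of~$32$.

\begin{corl}
A group of order divisible by $32$ is a DCI-group if and only if it is isomorphic to $C_2^5$ or to $C_2^5\times C_p$ for an odd prime $p$.
\end{corl}

\begin{corl}
The Kov\'acs--Muzychuk conjecture is false. The groups $C_2^3\times C_{105}$, $C_2^3\times C_3^3$, $C_3^5\times C_7^5$, and $Q_8\times C_{21}$ are counterexamples.
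\end{corl}

Among groups of order divisible by $8$, we leave undecided only those groups $Q_8\times C_p\times C_q$, with $p$ and $q$ odd primes, that are not covered by Theorem~\ref{negative}(5).

The proof of Theorem~\ref{negative} is an explicit construction. Theorem~\ref{positive} is proved for colored digraphs by means of Schur rings ($S$-rings). No computer calculations are needed for either theorem, but Theorem~\ref{positive} depends on the classification of finite simple groups through a result of Li~\cite{Li}. The case $C_2^5\times C_p$ of Theorem~\ref{main} is quoted from~\cite{Ry}.

Section~2 collects facts on $S$-rings and primitive groups. Section~3 studies a suitably minimal isomorphism. Section~4 uses it to obtain an isomorphism that is affine on the cosets of the odd part of the group. Theorem~\ref{positive} is proved in Section~5. Section~6, which is independent of Sections~2--5, contains the proof of Theorem~\ref{negative}. Theorem~\ref{main} is deduced in Section~7.

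\medskip
\noindent{\bf Notation.}

Abelian groups are written additively, and maps are composed from right to left.

The group of translations of an abelian group $G$ is $R$, and $R_U$ is the group of translations by the elements of $U\leq G$.

For $X\subseteq G$ we put $\rad(X)=\{g\in G: X+g=X\}$.

The stabilizer of a point $x$ in a permutation group $K$ is $K_x$.

For a map $F$ between abelian groups we put $\Delta_dF(x)=F(x+d)-F(x)$.

The standard basis of $\F_r^n$ is $e_1,\ldots,e_n$.

\section{$S$-rings and primitive groups}

Let $G$ be a finite abelian group. An \emph{$S$-ring} over $G$ is a subring $\A$ of $\mathbb{Z}G$ spanned by the class sums of a partition of $G$ that has $\{0\}$ as a class and is preserved by $g\mapsto -g$. The classes are the \emph{basic sets}, their number is the \emph{rank}, and their unions are the \emph{$\A$-sets}. A subgroup that is an $\A$-set is an \emph{$\A$-subgroup}.

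We use the following standard facts (see~\cite{EKP,Wi}). Sums and intersections of $\A$-subgroups are $\A$-subgroups, and so are $\langle X\rangle$ and $\rad(X)$ for every $\A$-set $X$. If $L\leq U$ are $\A$-subgroups, then the images of the basic sets contained in $U$ are the basic sets of an $S$-ring $\A_{U/L}$ over $U/L$. We say that $\A$ is the \emph{$U/L$-wreath product} if every basic set outside $U$ is a union of $L$-cosets; here $L=0$ and $U=G$ are allowed.

If $R\leq K\leq\sym(G)$, then the orbits of $K_0$ are the basic sets of an $S$-ring $V(K)$. The $V(K)$-subgroups are precisely the blocks of $K$ that contain $0$.

\begin{lemm}\cite[Lemma~2.1]{EKP}\label{coset}
If $X$ is a basic set and $L$ is an $\A$-subgroup, then $|X\cap(x+L)|$ is the same for all $x\in X$.
\end{lemm}

\begin{lemm}\cite[Theorem~23.9]{Wi}\label{sw}
Let $X$ be an $\A$-set, $r$ a prime, and $G[r]=\{g\in G:rg=0\}$. Then
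$$X^{[r]}=\{rx:\ x\in X,\ |X\cap(x+G[r])|\not\equiv 0 \pmod r\}$$
is an $\A$-set.
\end{lemm}

For $Y\leq G$, let $\overline{Y}$ be the least $\A$-subgroup containing $Y$. The next lemma is a dual form of~\cite[Lemma~6.2]{EKP}; see also~\cite{MS}.

\begin{lemm}\label{wreath}
Suppose that the Sylow $p$-subgroup $P$ of $G$ has order $p$. Let $E$ be the largest $\A$-subgroup of order prime to $p$. Then $\A$ is the $E/(E\cap\overline{P})$-wreath product.
\end{lemm}

\begin{proof}
For every basic set $X$, the $\A$-subgroup $\langle X^{[p]}\rangle$ has order prime to $p$ and so lies in $E$. Thus $x+P\subseteq X$ for all $x\in X\setminus(E+P)$. If $X$ lies outside $E+\overline{P}$, it follows that $\rad(X)$ contains $P$ and hence $\overline{P}$. So $\A$ is the $(E+\overline{P})/\overline{P}$-wreath product.

Let $\widehat{\A}$ be the dual $S$-ring over the character group of $G$. The $\widehat{\A}$-subgroups are the annihilators $U^\perp$ of the $\A$-subgroups, and $\A$ is the $U/L$-wreath product if and only if $\widehat{\A}$ is the $L^\perp/U^\perp$-wreath product (see~\cite{EP}). For $\widehat{\A}$, the roles of $E$ and $\overline{P}$ are played by $\overline{P}^{\perp}$ and $E^\perp$. By the first paragraph, $\widehat{\A}$ is the $(E\cap\overline{P})^\perp/E^\perp$-wreath product, and the claim follows.
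\end{proof}

\begin{lemm}\cite[Theorem~1.1]{Li}\label{li}
Let $K$ be a primitive group, not of affine type, with a regular abelian subgroup $M$. Then $K$ has a unique minimal normal subgroup $T^l$, where $T\leq \sym(m)$ is nonabelian simple and $T^l$ acts coordinatewise on $m^l$ points. Moreover, $M=M_1\times\cdots\times M_l$, where $M_i$ is regular on the $i$th coordinate and normalizes $T$, and one of the following holds:

$(1)$ $T=\mathrm{Alt}(m)$;

$(2)$ $(T,m)$ is $(\mathrm{PSL}_2(11),11)$, $(\mathrm{M}_{11},11)$, $(\mathrm{M}_{12},12)$, or $(\mathrm{M}_{23},23)$, and $M_i\leq T$;

$(3)$ $T=\mathrm{PSL}_n(s)$ and $M_i$ is a Singer subgroup of $\mathrm{PGL}_n(s)$;

$(4)$ $T=\mathrm{PSL}_2(8)$ and $M_i\cong C_9$.
\end{lemm}

\begin{lemm}\label{centralizer}
Let $K$ be as in Lemma~\ref{li}, and let $p$ be an odd prime dividing its degree. Let $P$ and $P'$ be the Sylow $p$-subgroups of two regular abelian subgroups of $K$ of square-free exponent. Then for every simple factor $T$ of the socle, $C_T(P)$ and $C_T(P')$ are nontrivial proper subgroups of $T$, and they are conjugate in $T$.
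\end{lemm}

\begin{proof}
It suffices to consider one coordinate. Case~(4) does not occur. In the other cases $T\cap M_i\neq 1$ and $C_{\sym(m)}(T)=1$, so the centralizers are nontrivial and proper. We check that $P$ and $P'$ are conjugate under $T$.

In Case~(1) they are isomorphic and semiregular, so they are conjugate in $\sym(m)$. In addition, $P$ is normalized by an odd permutation. Indeed, if $P$ is intransitive, we may interchange two of its orbits; otherwise we may multiply one coordinate of $P$ by a primitive root modulo $p$. In Case~(2) use Sylow's theorem and the fact that the fixed-point-free elements of order $3$ in $\mathrm{M}_{12}$ form one class. In Case~(3) all Singer subgroups are conjugate in $\mathrm{PGL}_n(s)=TM_i$.
\end{proof}

\section{Minimal isomorphisms}

In Sections~3--5, $G=H\oplus A$, where $H$ is an elementary abelian $2$-group and $A\cong C_p\times C_q$ for odd primes $p$ and $q$. A \emph{coloring} is any function on $G$. An \emph{isomorphism} from a coloring $c$ to a coloring $c'$ is a permutation $f$ of $G$ such that
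$$c(y-x)=c'(f(y)-f(x))\quad\text{for all }x,y\in G.$$
Cayley digraphs correspond to characteristic functions of subsets. Put $J_f=\langle R,f^{-1}Rf\rangle$. This group consists of automorphisms of $c$. For $j\in J_f$, the map $fj$ is again an isomorphism from $c$ to $c'$, and $J_{fj}\leq J_f$.

\begin{lemm}\label{sylow}
Replacing $f$ by $fj$ for a suitable $j\in J_f$, one can arrange that $f(0)=0$, $f(H)=H$, and $\langle R_H,f^{-1}R_Hf\rangle$ is a $2$-group.
\end{lemm}

\begin{proof}
The last condition is obtained from Sylow's theorem. The orbits of this $2$-group are unions of $H$-cosets and $|G:H|$ is odd. So some orbit is a single $H$-coset, and $f$ maps it onto an $H$-coset. Now compose $f$ with translations on both sides; this does not leave $fJ_f$.
\end{proof}

For the rest of this section and in Section~4, fix isomorphic colorings $c$ and $c'$. In the spirit of~\cite{HM}, choose an isomorphism $f$ for which the rank of $V(J_f)$ is largest and, subject to this, $|J_f|$ is smallest. Put $J=J_f$ and $\A=V(J)$.

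The images under $f$ of the orbits of $J$ on $G\times G$ are $R$-invariant. We may therefore refine $c$ and $c'$ so that the color classes of $c$ are the basic sets of $\A$ and $f$ is still an isomorphism. Every isomorphism of the refined colorings is an isomorphism of the original ones. From now on $c$ and $c'$ denote the refined colorings. The choice of $f$ has two consequences.

\smallskip
(M1) $J_{fj}=J$ for all $j\in J$. So we are free to replace $f$ by $fj$.

(M2) $V(J_{f_1})=\A$ for every isomorphism $f_1$ from $c$ to $c'$. In particular, if $f_1$ maps the cosets of a subgroup $U$ onto the cosets of some subgroup, then $U$ is an $\A$-subgroup.
\smallskip

Conversely, let $U$ be an $\A$-subgroup. Its cosets are blocks of $f^{-1}Rf$, so $f$ maps them onto the cosets of a subgroup, which we denote by $U'$. Let $N(U)$ be the kernel of the action of $J$ on $G/U$. It contains $R_U$ and $f^{-1}R_{U'}f$. Put $\A^U=V(N(U)R)$. The basic sets of $\A^U$ are the orbits of $N(U)_0$. Hence all $\A$-sets and all $U$-cosets are $\A^U$-sets.

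\begin{lemm}\label{canonical}
Let $U$ be an $\A$-subgroup. The largest $\A^U$-subgroup contained in $U\cap H$ is an $\A$-subgroup. If $p$ divides $|U|$ exactly once, then so is the least $\A^U$-subgroup of $U$ of order divisible by $p$.
\end{lemm}

\begin{proof}
The $\A^U$-subgroups of $U$ are the blocks of $N(U)$ on $U$ that contain $0$. Since $N(U)\trianglelefteq J$, the group $J_0$ permutes them, preserving orders and inclusions. So it fixes the two subgroups in question.
\end{proof}

For cyclic groups, nonsolvable sections were eliminated in a similar setting by Muzychuk~\cite{M3}.

\begin{lemm}\label{sections}
Let $L<U$ be $\A$-subgroups with no $\A$-subgroup strictly between them, and let $p$ divide $|U/L|$. Then the primitive group induced on $U/L$ by the stabilizer of $U$ in $J$ is of affine type. In particular, $U/L$ is a $p$-group.
\end{lemm}

\begin{proof}
Assume the contrary, and replace all permutation groups by the groups they induce on $G/L$. Let $S$ be a minimal normal subgroup of $J$ contained in $N(U)$. It is nontrivial on every $U$-coset, so it induces there the socle described in Lemma~\ref{li}. Thus $S=T_1\times\cdots\times T_n$, and each $T_i$ acts faithfully on some $U$-coset as a simple factor of the socle.

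Let $P$ and $P'$ be the Sylow $p$-subgroups of $R_U$ and $f^{-1}R_{U'}f$. By Lemmas~\ref{li} and~\ref{centralizer}, they normalize every $T_i$, and their centralizers in $T_i$ are conjugate, nontrivial, and proper. Hence $C_S(P)=C_S(s^{-1}P's)$ for some $s\in S$. This subgroup is normalized by $R$ and by $s^{-1}f^{-1}Rfs$, so it is normal in $J$ by (M1). But $1<C_S(P)<S$, a contradiction.
\end{proof}

Suppose that $L$ and $L\oplus Y$ are $\A$-subgroups, where $Y$ has odd prime order. Write $(L\oplus Y)'=L'\oplus \widetilde{Y}$. An affine group of prime degree has only one regular subgroup. So Lemma~\ref{sections} gives, for each $x\in G$, a group isomorphism $b_x\colon Y\to \widetilde{Y}$ such that
\begin{equation}\label{bx}
f(x+y)\in f(x)+b_x(y)+L'\quad\text{for all }y\in Y.
\end{equation}

\begin{lemm}\label{straight}
Suppose that $\A$ is the $U/L$-wreath product. Let $Y\nleq U$ be a subgroup of odd prime order such that $L+Y$ is an $\A$-subgroup. Then $Y$ is an $\A$-subgroup.
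\end{lemm}

\begin{proof}
We have $U\cap(L+Y)=L$, so $U'\cap \widetilde{Y}=0$. Reading~\eqref{bx} modulo $U'$, we see that $b_x$ depends only on $x+U$. Write $G=C\oplus Y$ with $U\leq C$, and put
$$f_1(x+y)=f(x)+b_x(y)\qquad(x\in C,\ y\in Y).$$
On the coset $x+y+U$, the map $f_1$ is the restriction of $f$ to $x+U$ composed with translations. So it is injective and preserves colors within each $U$-coset. Furthermore, $f_1$ agrees with $f$ modulo $L'$, and $c'$ is constant on the $L'$-cosets outside $U'$. So $f_1$ is a bijection that also preserves colors between different $U$-cosets. It maps $Y$-cosets onto $\widetilde{Y}$-cosets, and (M2) applies.
\end{proof}

\section{Reduction to $A$-affine isomorphisms}

A permutation $g$ of $G$ is \emph{$A$-affine} if $g(h+u)=g(h)+a(h)u$ for all $h\in H$ and $u\in A$, where $a(h)\in\aut(A)$. Such permutations form a group. In this section we prove the following statement, in which the rank of $H$ is arbitrary. A related result for isomorphisms that preserve the partition into $H$-cosets is~\cite[Theorem~1.1]{WQYG}.

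\begin{prop}\label{reduction}
There is an $A$-affine isomorphism from $c$ to $c'$.
\end{prop}

\begin{lemm}\label{split}
If $A$ is a direct sum of two $\A$-subgroups of prime order, then $f$ is $A$-affine. This is always the case when $p\neq q$.
\end{lemm}

\begin{proof}
Let $A=Y\oplus Z$ be such a sum. Then $A=Y'\oplus Z'$. For $y\in Y$ and $z\in Z$, the element $f(h+y+z)$ is the common point of $f(h+y)+Z'$ and $f(h+z)+Y'$. So the first claim follows from~\eqref{bx} with $L=0$.

Let $p\neq q$, and let $P$ and $E$ be as in Lemma~\ref{wreath}. By Lemma~\ref{sections}, a minimal $\A$-subgroup properly containing $E$ equals $E+P$. Hence $\overline{P}=(E\cap\overline{P})+P$. By Lemmas~\ref{wreath} and~\ref{straight}, $P$ is an $\A$-subgroup. The same argument applies to $q$.
\end{proof}

Until the end of the section, $A\cong C_p^2$ and $E$ is the largest $\A$-subgroup contained in $H$.

Suppose for the moment that $A=Z\oplus Y$, where $|Z|=p$ and $E+Z$ is an $\A$-subgroup. Let $U$ be the largest $\A$-subgroup contained in $H+Z$, and put $L=U\cap\overline{A}$. By Lemma~\ref{sections}, $U+Y$ is an $\A$-subgroup, so $\overline{A}=L+Y$. Lemma~\ref{wreath} applied to $\A_{G/\overline{Z}}$ shows that
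\begin{equation}\label{top}
X+\overline{Z}\text{ is a union of $L$-cosets for every basic set $X$ outside $U$.}
\end{equation}

\begin{lemm}\label{twostep}
In this situation, suppose that every basic set not contained in $H+Z$ contains a $\overline{Z}$-coset. Then $Z$ and $Y$ are $\A$-subgroups.
\end{lemm}

\begin{proof}
A basic set contained in $H+Z$ generates an $\A$-subgroup of $H+Z$, so it lies in $U$. By Lemma~\ref{coset}, $\A$ is therefore the $U/\overline{Z}$-wreath product. We have $\overline{Z}=E_1+Z$, where $E_1=E\cap\overline{Z}$. By Lemma~\ref{wreath} for $\A_U$, the basic sets in $U\setminus E$ are unions of $E_1$-cosets. Thus $\A$ is the $E/E_1$-wreath product, and $Z$ is an $\A$-subgroup by Lemma~\ref{straight}. By~\eqref{top}, $\A$ is also the $U/L$-wreath product, so Lemma~\ref{straight} applies to $Y$ as well.
\end{proof}

\begin{lemm}\label{block}
The group $E+A$ is an $\A$-subgroup.
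\end{lemm}

\begin{proof}
Assume the contrary. By Lemma~\ref{sections}, $E+Z$ is an $\A$-subgroup for some $Z$ of order $p$, and we use the notation above. Then $L\nleq E+Z$, since otherwise $E+A=E+\overline{A}$.

Let $X$ be a basic set outside $U$. By~\eqref{top}, it contains elements $x_1,x_2$ with $x_1-x_2\in U\setminus(E+Z)$. We claim that one of the sets $X_i=X\cap(x_i+\overline{Z})$ is a union of $Z$-cosets. If not, we can choose each $x_i$ anew inside $X_i$ so that $x_i+Z\nsubseteq X$. The $\A^U$-set $X_*=X\cap(x_1+U)$ then meets $x_i+A$ in a nonempty proper subset of $x_i+Z$. So $px_1,px_2\in X_*^{[p]}\subseteq H$. By Lemmas~\ref{sw} and~\ref{canonical},
$$p(x_1-x_2)\in\langle X_*^{[p]}\rangle\cap U\leq E.$$
This gives $x_1-x_2\in E+Z$, which is false. The claim follows.

For this $i$, the group $\rad(X_i)$ is an $\A^{\overline{Z}}$-subgroup of $\overline{Z}$ containing $Z$. By Lemma~\ref{canonical} it equals $\overline{Z}$. Hence $X$ contains a $\overline{Z}$-coset. Now Lemma~\ref{twostep} shows that $A$, and with it $E+A$, is an $\A$-subgroup, contrary to the assumption.
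\end{proof}

Put $M=E+A$ and $N=N(E)$. Every subgroup containing $E$ is an $\A^E$-subgroup. So for $u\in A$, the least $\A^E$-subgroup containing $u$ is $E_u+\langle u\rangle$ for some $E_u\leq E$, which depends only on $\langle u\rangle$. Put $E_A=\sum_{u\in A}E_u$. If $u,v$ is a basis of $A$, then $E_u+E_v+A$ is an $\A^E$-subgroup, and hence $E_A=E_u+E_v$. Lemma~\ref{wreath}, applied to the restriction of $\A^E$ to $H+\langle u\rangle$, shows that
\begin{equation}\label{Eu}
\text{every basic set of $\A^E$ contained in $H+u$ is a union of $E_u$-cosets.}
\end{equation}
In particular, the basic set of $\A^E$ containing $u$ is exactly $u+E_u$.

By (M1) and Sylow's theorem, we may assume that $\Pi=\langle R_A,f^{-1}R_Af\rangle$ is a $p$-group. Each of $R_A$ and $f^{-1}R_Af$ acts regularly on the set of $E$-cosets in any given $M$-coset. The next two lemmas complete the proof of Proposition~\ref{reduction}.

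\begin{lemm}
If $\Pi$ induces a regular group on the $E$-cosets in every $M$-coset, then there is an $A$-affine isomorphism from $c$ to $c'$.
\end{lemm}

\begin{proof}
The hypothesis gives $f(h+u)\in f(h)+a(h)u+E'$ for $h\in H$ and $u\in A$, where $a(h)\in\aut(A)$ depends only on $h+E$. This form persists when $f$ is replaced by $fj$ with $j\in J$. So by Lemma~\ref{sylow} we may assume that $f(H)=H$. We show that $f_1(h+u)=f(h)+a(h)u$ is an isomorphism.

Let $W$ consist of the elements of $J$ that act on $G/E$ as $h+u\mapsto h+u+w(h)$ for some function $w\colon H/E\to A$. We identify $W/N$ with the additive group of the functions $w$ that occur. The group $W$ contains $R_A$. It also contains $f^{-1}R_Af$, which contributes the functions $h\mapsto a(h)^{-1}v$ with $v\in A$.

Fix $h\in H$ and a nonzero $u\in A$. The group $NR_{\langle u\rangle}$ is normal in $W$, because $W/N$ is abelian. On its orbit $O=h+E+\langle u\rangle$, the finest block system with blocks of size divisible by $p$ consists of the cosets of $E_u+\langle u\rangle$. This system is therefore preserved by the subgroup $f^{-1}R_{E'+\langle a(h)u\rangle}f$ of $W$, which is abelian and regular on $O$. The unique subgroup of order $p$ in that group must fix every block. Hence
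$$f^{-1}(f(h)+a(h)u)\in h+u+E_u.$$
Applying this at $h+d$ and using~\eqref{Eu}, we obtain
\begin{equation}\label{F1}
c'\bigl(f(h+d)-f(h)+a(h+d)u\bigr)=c(d+u)\qquad(h,d\in H,\ u\in A).
\end{equation}

Next we claim that
\begin{equation}\label{F2}
c\bigl(d+u+w(h)-w(h+d)\bigr)=c(d+u)\qquad(h,d\in H,\ u\in A,\ w\in W/N).
\end{equation}
The $\F_p$-space $W/N$ is invariant under translations by $H$. So it is spanned by those of its elements that have the form $w(h)=\chi(h)v$, where $\chi\colon H/E\to\{\pm1\}$ is a character and $0\neq v\in A$. It suffices to treat such a $w$, and we may assume that $\chi(d)=-1$.

Let $K$ be generated by $N$, $R$, and a preimage of $w$. On $G/E$, the group $K_0$ induces the cyclic group generated by $h+u\mapsto h+u+(\chi(h)-1)v$. So $d+M$ is a union of basic sets of $V(K)$, and each such basic set $X$ projects onto one full $\langle v\rangle$-coset of $G/E$. The $V(K)$-set $X^{[p]}$ lies in $d+E$, so it is empty. Therefore $X$ is a union of $\langle v\rangle$-cosets. As $K\leq J$, this proves~\eqref{F2}.

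Finally, let $u,v\in A$ and put $w(x)=a(x)^{-1}a(h)v$. By~\eqref{F1} and~\eqref{F2},
$$c'\bigl(f_1(h+d+u)-f_1(h+v)\bigr)=c\bigl(d+u-w(h+d)\bigr)=c\bigl(d+u-w(h)\bigr)=c(d+u-v).$$
So $f_1$ is an isomorphism.
\end{proof}

\begin{lemm}
If $\Pi$ induces a nonregular group on the $E$-cosets in some $M$-coset, then there is an $A$-affine isomorphism from $c$ to $c'$.
\end{lemm}

\begin{proof}
After a translation, the coset in question is $M$. Identify $M/E$ with $A$. A nonregular transitive $p$-group of degree $p^2$ has exactly one nontrivial block system, and its point stabilizer is transitive on each block not containing the point. Let the blocks of $\Pi$ on $A$ be the cosets of $Z$.

For $E$-cosets $B$ and $B_1$ in the same $M$-coset, define a partition $\mathcal{P}(B,B_1)$ of $B$ as follows: two points are in one class if they lie in the same $N_x$-orbit for every $x\in B_1$. If $B=B_1+u$ with $u\in A$, then the classes are the $E_u$-cosets, by~\eqref{Eu} and the sentence following it. So, for fixed $B$, this partition depends only on the line through $B$ and $B_1$ in the affine plane defined by $R_A$. The join of these partitions over all $B_1$ consists of the $E_A$-cosets in $B$.

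The definition of $\mathcal{P}$ involves only $N$ and block systems of $J$. Hence $E_A$ is an $\A$-subgroup. Moreover, the same description applies with the regular group $f^{-1}Rf$ in place of $R$. Thus $\mathcal{P}(B,B_1)$ also depends only on the line through $B$ and $B_1$ in the second affine plane, defined by $f^{-1}R_Af$.

Let $u\in A\setminus Z$. The cosets of $\langle u\rangle$ in $M/E$ do not form a block system of $\Pi$, so one of them is not a line of the second plane. Take two points $B,B_1$ of it. The line of the second plane through them has a point $B_2=B+v$ with $v\in A\setminus\langle u\rangle$. From $\mathcal{P}(B,B_1)=\mathcal{P}(B,B_2)$ we get $E_u=E_v$. Therefore
\begin{equation}\label{full}
E_u=E_A\quad\text{for all }u\in A\setminus Z.
\end{equation}

For $n\in N$, $x\in G$, and $u\in A$ we have $n(x+u)\in n(x)+u+E_u$. So $R_A$ commutes with $N$ on $G/E_A$, and by symmetry so does $f^{-1}R_Af$. An element of $\Pi$ that fixes an $E$-coset thus centralizes a transitive group on the $E_A$-cosets inside it. Their number is a power of $2$, so this $p$-element fixes all of them. It follows that $R_A$ and $f^{-1}R_Af$ have the same orbits on $G/E_A$. Hence $M_1=E_A+A$ is an $\A$-subgroup.

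Let $D$ be the group induced by $N(M_1)$ on $M_1/E_A\cong A$. It contains the group induced by $\Pi$. For a basic set $X$ of $\A$ and $d\in H$, put
$$X_d=\{u\in A:\ d+u\in X+E_A\}.$$
Modulo $E_A$, the set $d+X_d$ is an $(\A^{M_1})_{G/E_A}$-set. By repeated use of Lemma~\ref{sw} with $r=2$, so are the sets $\{2^ku:u\in X_d\}$ for $k\geq1$. One of these is $X_d$. Thus $X_d$ is $D_0$-invariant. Together with~\eqref{Eu} and~\eqref{full}, this shows that $c$ is constant on every coset of $E_A+Z$ outside $H+Z$. If $E_A+Z$ is an $\A$-subgroup, we finish by Lemmas~\ref{twostep} and~\ref{split}.

Otherwise the stabilizer of $M_1$ in $J$ is primitive on $M_1/E_A$, and it induces an affine group by Lemma~\ref{sections}. Then $D_0$ is a normal subgroup of an irreducible subgroup of $\mathrm{GL}_2(p)$, and it contains a transvection. So it contains two transvections with different axes, and these generate $\mathrm{SL}_2(p)$. Hence $D$ is $2$-transitive. Consequently all partitions $\mathcal{P}(B,B_1)$ with $B\neq B_1$ have classes of the same size, and $E_u=E_A$ for all $u\neq0$. It follows that $c$ is constant on $(d+M_1)\setminus(d+E_A)$ for each $d\in H$.

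Now use Lemma~\ref{sylow} to arrange that $f(H)=H$. For $h,d\in H$ and $0\neq u\in A$, the point $f^{-1}(f(h+d)+u)$ lies in $(h+d+M_1)\setminus(h+d+E_A)$. Hence $c'(f(h+d)-f(h)+u)=c(d+u)$, and this also holds for $u=0$. So $h+u\mapsto f(h)+u$ is an isomorphism.
\end{proof}

\section{The group $C_2^4\times C_p\times C_q$}

In this section $|H|\leq16$, and no minimality is assumed. An isomorphism $f$ from $c$ to $c'$ is \emph{standard} if
$$f(h+u)=\varphi(h)+a(h)u\qquad(h\in H,\ u\in A),$$
where $\varphi\in\sym(H)$, $\varphi(0)=0$, $a(0)=1$, and $\Lambda=\langle a(h):h\in H\rangle$ is a $2$-subgroup of $\aut(A)$.

Let $f$ be standard. For $d\in H$, define functions on $A$ by $c_d(u)=c(d+u)$ and $c'_d(u)=c'(d+u)$. Let $\rho_d\leq A$ be the group of periods of $c_d$. Put $\gamma_h(d)=\varphi(h+d)-\varphi(h)$, so that
$$c_d(u-v)=c'_{\gamma_h(d)}\bigl(a(h+d)u-a(h)v\bigr).$$
Taking $u=0$ gives the first of the following relations, and substituting it back gives the second:
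\begin{gather}
c_d=c'_{\gamma_h(d)}\circ a(h),\label{E1}\\
\bigl(a(h+d)^{-1}-a(h)^{-1}\bigr)A\leq\rho_d.\label{E2}
\end{gather}
In particular, $c_d=c'_{\varphi(d)}$. Let $T$ be the subgroup of $H$ generated by all $d$ for which $c_d$ is not constant.

\begin{lemm}\label{diagonal}
There is a decomposition $A=Y_1\oplus Y_2$ into subgroups of prime order that are invariant under $a(h)$ for all $h\in T$.
\end{lemm}

\begin{proof}
We may assume that $A=\F_p^2$. Put $g(h)=a(h)^{-1}$. For a line $Y\leq A$, let $H_Y$ be the subgroup of all $d\in H$ such that $\Delta_dg(h)$ has image in $Y$ for every $h$. By~\eqref{E2}, $T\leq\sum_YH_Y$. If $d\in H_Y$, $d'\in H_Z$, and $Y\neq Z$, then $\Delta_d\Delta_{d'}g(h)$ has image in $Y\cap Z=0$. Hence
\begin{equation}\label{additive}
g\Bigl(\sum_Yd_Y\Bigr)-1=\sum_Y\bigl(g(d_Y)-1\bigr)\qquad(d_Y\in H_Y).
\end{equation}
The group $\Lambda_Y=\{r\in\Lambda:(r-1)A\leq Y\}$ contains $g(H_Y)$. By Maschke's theorem it fixes pointwise a complement $Y^*$ of $Y$. A nontrivial element of $\Lambda_Y$ has fixed space $Y^*$, and its only invariant lines are $Y$ and $Y^*$.

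Call $Y$ \emph{active} if $g(H_Y)\neq\{1\}$. If no line other than $Y$ is active, then $A=Y\oplus Y^*$ works by~\eqref{additive}. Suppose that $Y\neq Z$ are active. Take $r=g(d)\neq1$ and $s=g(d')\neq1$ with $d\in H_Y$ and $d'\in H_Z$. Then $g(d+d')r^{-1}=1+(s-1)r^{-1}$ is a nontrivial element of $\Lambda_Z$ with fixed space $rZ^*$. So $rZ^*=Z^*$, that is, $Z^*\in\{Y,Y^*\}$. If $Z^*=Y^*$, then Maschke's theorem gives a complement of this line invariant under both $r$ and $s$, which forces $Y=Z$. Thus $Z^*=Y$, and likewise $Y^*=Z$. So there is no third active line, and $A=Y\oplus Z$ works by~\eqref{additive}.
\end{proof}

For $h\in T$, let $a_i(h)$ be the restriction of $a(h)$ to $Y_i$. By~\eqref{E2},
\begin{equation}\label{E3}
\text{if $h,d\in T$ and $a_i(h+d)\neq a_i(h)$, then $Y_i\leq\rho_d$.}
\end{equation}

\begin{lemm}\label{onestep}
Suppose that $\varphi(h)=h+F(h)z$, where $0\neq z\in H$ and $F\colon H\to\F_2$ satisfies $\Delta_zF=0$. Then there is a linear form $\ell$ on $H$ such that $\ell(z)=0$ and $c_d=c'_{d+\ell(d)z}$ for all $d\in H$.
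\end{lemm}

\begin{proof}
Put $\beta(d,h)=F(d+h)+F(d)+F(h)$. The set $H_0=\{d:\beta(d,h)=0\text{ for all }h\}$ is a subgroup containing $z$. The function $F$ is linear on $H_0$, and $\beta$ depends only on the $H_0$-cosets of its arguments. Put
$$D=\{d\in H\setminus H_0:\ c_d\neq c_{d+z}\}.$$
It suffices to find a linear form that agrees with $F$ on $H_0\cup D$.

By~\eqref{E1}, $c_d=c_{d+\beta(d,h)z}\circ a(h)$. So for $d\in D$, the group $\Lambda$ acts on the pair $\{c_d,c_{d+z}\}$. This gives a nonzero homomorphism $\theta_d\colon\Lambda\to\F_2$ with $\theta_d(a(h))=\beta(d,h)$. In particular, $c_d$ and $c_{d+z}$ are not constant, so $d,z\in T$.

The set $D$ meets at most three cosets of $H_0$. If $T\neq H$, this is clear from $|T|\leq8$. If $T=H$, then $\Lambda$ embeds in a product of two cyclic groups by Lemma~\ref{diagonal}, so it has at most three nonzero homomorphisms to $\F_2$. Moreover, $\theta_d=\theta_{d'}$ implies that $\Delta_{d+d'}F$ is constant, that is, $d+d'\in H_0$.

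A linear form that agrees with $F$ on $H_0$ and at $d$ agrees with $F$ on $d+H_0$. So the required form exists unless there are $d_1,d_2,d_3\in D$ with $d_1+d_2+d_3\in H_0$ and $\beta(d_1,d_2)=1$. In that case $\beta(d_j,d_k)=1$ exactly when $j\neq k$. Hence $a(d_j)\neq1$ for every $j$, and the restrictions of the $\theta_{d_j}$ to $\langle a(h):h\in T\rangle$ are distinct and nonzero. By~\eqref{E3}, each $\rho_{d_j}$ contains $Y_1$ or $Y_2$, so two of them contain the same $Y_i$. The two corresponding restrictions factor through the cyclic group induced on $A/Y_i$. But a cyclic group has at most one nonzero homomorphism to $\F_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Let $H=\F_2^4$, and let $c,c'$ be isomorphic colorings. We must show that some automorphism of $G$ is an isomorphism between them. For this purpose we may compose a given isomorphism on the left with automorphisms of $G$, changing $c'$ accordingly.

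By Proposition~\ref{reduction} and Lemma~\ref{sylow}, there is an $A$-affine isomorphism $f$ such that $f(0)=0$, $f(H)=H$, and $K=\langle R_H,f^{-1}R_Hf\rangle$ is a $2$-group. We may assume that $a(0)=1$. For $h\in H$, the element $g\mapsto f^{-1}(f(g+h)-f(h))$ of $K$ acts on $A$ as $a(h)$. So $f$ is standard. We shall find $\sigma\in\aut(H)$ with $c_g=c'_{\sigma(g)}$ for all $g\in H$; then $\sigma\oplus1$ is as required.

The $2$-group $K$ has nested blocks of sizes $2$, $4$, and $8$ on $H$. So $\varphi$ maps the cosets of the members of a complete flag onto the cosets of the members of another complete flag. After choosing coordinates and composing with a linear map, we have
$$\varphi(x,s,t)=\bigl(x,\ s+\varepsilon Q(x),\ t+s\mu(x)+\nu(x)\bigr)\qquad(x\in\F_2^2,\ s,t\in\F_2),$$
where $Q(x)=x_1x_2$, $\varepsilon\in\F_2$, and $\mu(0)=\nu(0)=0$. If $\varepsilon=0$, then Lemma~\ref{onestep} applies with $z=e_4$. If $\varepsilon=1$ and $\mu=0$, we remove the linear part of $\nu$, and the lemma applies with $z=e_3$ or $z=e_3+e_4$. So let $\varepsilon=1$ and $\mu\neq0$.

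Put $W=\langle e_3,e_4\rangle$ and identify $\F_2^2$ with $\langle e_1,e_2\rangle$. For $h=(x,s_0,t_0)$ we have
\begin{equation}\label{gamma}
\gamma_h(d,s,t)=\bigl(d,\ s+\Delta_dQ(x),\ t+s\mu(x+d)+s_0\Delta_d\mu(x)+\Delta_d\nu(x)\bigr).
\end{equation}
Let $0\neq d\in\F_2^2$. We claim that the group generated by all $\gamma_h^{-1}\gamma_{h'}$ is transitive on $d+W$. For $x\in\F_2^2\setminus\langle d\rangle$, the map $\gamma_0^{-1}\gamma_x$ acts on this coset by
$$(s,t)\mapsto\bigl(s+1,\ t+(\mu(x+d)+\mu(d))s+\mathrm{const}\bigr).$$
If $\Delta_d\mu=0$, then $\mu(d)=0$ and $\mu(x+d)=1$, so this is a $4$-cycle. If $\Delta_d\mu(y)=1$ for some $y$, then the group also contains $\gamma_y^{-1}\gamma_{y+e_3}$, which acts on the coset as translation by $e_4$. This proves the claim. By~\eqref{E1}, the functions $c_g$ with $g\in d+W$ therefore lie in one $\Lambda$-orbit.

Call $d$ \emph{essential} if these four functions are not all equal. Then none of them is constant, so $d+W\subseteq T$. It suffices to find $\sigma\in\aut(H)$ that fixes every $W$-coset and satisfies $c_g=c'_{\sigma(g)}$ on $W$ and on the cosets of the essential vectors. Given a basis $d_1,d_2$ of $\F_2^2$, let $\lambda\in\aut(H)$ be the identity on $W$ and send $d_j$ to $\varphi(d_j)$. Then $\lambda$ fixes every $W$-coset and agrees with $\varphi$ on $W$, and
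\begin{equation}\label{lambda}
\varphi(d_j,s,t)=\lambda(d_j,s,t)+s\mu(d_j)e_4.
\end{equation}

\medskip
\noindent\textbf{Case 1: at most one vector is essential.}

Choose the basis so that no vector other than $d_1$ is essential, and put $H_1=\langle d_1\rangle+W$. By~\eqref{lambda}, Lemma~\ref{onestep} applies to the restriction of $(\lambda^{-1}\oplus1)f$ to $H_1\oplus A$, with $z=e_4$. It gives a linear form $\ell$ on $H_1$ with $\ell(e_4)=0$ and $c_g=c'_{\lambda(g)+\ell(g)e_4}$ for $g\in H_1$. Extend $\ell$ to $H$ and take $\sigma(g)=\lambda(g)+\ell(g)e_4$.

\medskip
\noindent\textbf{Case 2: at least two vectors are essential.}

Here $T=H$, so $\Lambda$ preserves $Y_1$ and $Y_2$. For an essential $d$, the set $I(d)=\{i:Y_i\nleq\rho_g\}$ is thus the same for all $g\in d+W$. An element of $\Lambda$ that is trivial on $Y_i$ for all $i\in I(d)$ fixes each of these $c_g$. So $a_i$ is nonconstant for some $i\in I(d)$. On the other hand, by~\eqref{E3}, $a_i$ is constant on the cosets of $\langle d\rangle+W$ for every $i\in I(d)$. A nonconstant function cannot have this property for two different $d$. Hence there are exactly two essential vectors, and we take them as $d_1,d_2$.

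We show that $\sigma=\lambda$ works. Let $g\in d_j+W$. If $\mu(d_j)=0$, then $\lambda(g)=\varphi(g)$. If $\mu(d_j)=1$, then $\gamma_{e_3}(g)=\varphi(g)+e_4$ by~\eqref{gamma}. Also $a(e_3)$ fixes $c_g$, since $a_i(e_3)=1$ for $i\in I(d_j)$. So~\eqref{E1} gives $c'_{\varphi(g)+e_4}=c_g=c'_{\varphi(g)}$. By~\eqref{lambda}, $c_g=c'_{\lambda(g)}$ in this case too.
\end{proof}

\section{Groups without the DCI-property}

Maps of the form $(x,y)\mapsto(x,y+F(x))$ underlie the non-CI examples over elementary abelian groups of large rank in~\cite{M4,Som1,Sp}. We combine them with multipliers that vary from coset to coset, a device that goes back to P\'alfy's work on relational structures~\cite{Pal0}.

Let $r$ be a prime, $X$ and $Y$ finite vector spaces over $\F_r$, and $p_1,\ldots,p_m$ primes congruent to $1$ modulo $r$. Put $A=\F_{p_1}\oplus\cdots\oplus\F_{p_m}$. Fix functions $F\colon X\to Y$ and $\alpha_1,\ldots,\alpha_m\colon X\to\F_r$. A \emph{relation at $d\in X$} is an identity
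\begin{equation}\label{relation}
\zeta(\Delta_dF(x))+\sum_ik_i\alpha_i(x)=\kappa\qquad\text{for all }x\in X,
\end{equation}
where $\zeta$ is a linear form on $Y$, $k_i,\kappa\in\F_r$, and $\Delta_d\alpha_i=0$ whenever $k_i\neq0$.

\begin{lemm}\label{obstruction}
If $G=X\oplus Y\oplus A$ is a DCI-group, then there are a linear map $\ell\colon X\to Y$ and $\xi_1,\ldots,\xi_m\in\F_r$ such that
\begin{equation}\label{linear}
\zeta(\ell(d))+\sum_ik_i\xi_i=\kappa
\end{equation}
for every $d\in X$ and every relation~\eqref{relation} at $d$. If $r=2$ and $p_i\equiv1\pmod4$ for all $i$, it is enough that $G$ be a CI-group.
\end{lemm}

\begin{proof}
Choose surjective homomorphisms $\lambda_i\colon\F_{p_i}^{\times}\to\F_r$ and maps $\omega_i\colon\F_r\to\F_{p_i}^{\times}$ with $\lambda_i\omega_i=\mathrm{id}$. Let $T$ consist of all $(d,y,u)\in G$ such that, for every relation at $d$, we have $u_i\neq0$ whenever $k_i\neq0$, and
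\begin{equation}\label{test}
\zeta(y)+\sum_{i:\,k_i\neq0}k_i\lambda_i(u_i)=\kappa.
\end{equation}
Define $S$ in the same way, with $0$ in place of every $\kappa$. Consider the permutation
$$f(x,y,u)=\bigl(x,\ y+F(x),\ (\omega_i(\alpha_i(x))u_i)_i\bigr).$$
If $g\in G$ has first coordinate $x$, then
$$f(g+(d,y,u))-f(g)=(d,\ y+\Delta_dF(x),\ u'),$$
where $u'_i=\omega_i(\alpha_i(x))u_i$ whenever $\Delta_d\alpha_i=0$. By~\eqref{relation}, passing from $(d,y,u)$ to this element increases the left side of~\eqref{test} by $\kappa$. So $f$ is an isomorphism from $\cay(G,S)$ to $\cay(G,T)$.

By hypothesis, some automorphism of $G$ takes $S$ to $T$. The set $S$ contains the coset $X+(0,0,(1,\ldots,1))$. Hence $T$ contains $V+u$, where $u\in A$, $V\leq X\oplus Y$, and $|V|=|X|$. The relations $\zeta(\Delta_0F)=0$ force $V\cap Y=0$. So $V$ is the graph of a linear map $\ell\colon X\to Y$. Now~\eqref{test} gives~\eqref{linear}, with $\xi_i=\lambda_i(u_i)$ if $u_i\neq0$ and $\xi_i=0$ otherwise.

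If $r=2$ and $p_i\equiv1\pmod4$ for all $i$, then $\lambda_i(-1)=0$, so $S=-S$ and $T=-T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
For (1)--(3), and for the last assertion of the theorem, we give relations for which the system~\eqref{linear} has no solution.

\smallskip
(1) Let $X=\F_2^2$, $Y=\F_2$, $F=x_1x_2$, and $(\alpha_1,\alpha_2,\alpha_3)=(x_2,\,x_1,\,x_1+x_2)$. The identities
$$\Delta_{e_1}F+\alpha_1=0,\quad \Delta_{e_2}F+\alpha_2=0,\quad \Delta_{e_1+e_2}F+\alpha_3=1,\quad \alpha_1+\alpha_2+\alpha_3=0$$
are relations at $e_1$, $e_2$, $e_1+e_2$, and $0$. The four corresponding equations~\eqref{linear} add up to $0=1$.

\smallskip
(2) Let $X=\F_2^3$, $Y=\F_2^2$, $F=(F_1,F_2)=(x_1x_2,\,(x_1+x_2)x_3)$, and $(\alpha_1,\alpha_2)=(x_2,x_1)$. We have the relations
\begin{gather*}
\Delta_{e_1}F_1+\alpha_1=0,\qquad \Delta_{e_2}F_1+\alpha_2=0,\qquad \Delta_{e_1+e_2}F_2=0,\\
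\Delta_{e_3}(F_1+F_2)+\alpha_1+\alpha_2=0,\qquad \Delta_{e_1+e_2+e_3}(F_1+F_2)=1.
\end{gather*}
The five corresponding equations again add up to $0=1$.

\smallskip
(3) Let $X=\F_3^4$ and $Y=\F_3$. Let $s_j$ be the elementary symmetric polynomial of degree $j$ in $x_1,\ldots,x_4$, and take $F=s_3$. Put $d_i=e_i$ for $i\leq4$, $d_5=e_1+e_2+e_3+e_4$, and $\alpha_i=\Delta_{d_i}F$. For $t\in\F_3$,
$$F(x+td_5)=s_3+2ts_2+3t^2s_1+4t^3=s_3+t(2s_2+1).$$
Thus $F$ is affine along each $d_i$. So $\Delta_{d_i}\alpha_i=0$, and $\Delta_{d_i}F-\alpha_i=0$ is a relation at $d_i$. Since $\alpha_1+\cdots+\alpha_4=2s_2$, the identity $\alpha_5-\alpha_1-\cdots-\alpha_4=1$ is a relation at $0$. The equations~\eqref{linear} give $\xi_i=\ell(d_i)$ and then $\ell(0)=\ell(d_5-d_1-\cdots-d_4)=1$, which is impossible.

\smallskip
(4) Write $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$ and $(d_1,d_2,d_3)=(i,j,k)$. Define characters $\chi_n$ of $Q_8$ by $h^{-1}d_nh=\chi_n(h)d_n$; their product is trivial. Let $G=Q_8\times A$, where $A=\F_{p_1}\oplus\F_{p_2}\oplus\F_{p_3}$. For $\delta=\pm1$, let $S_\delta$ consist of the following elements, where $\epsilon$ and $\eta$ range over $\pm1$:
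\begin{gather*}
(\epsilon d_n,u)\quad\text{with }n\in\{1,2,3\},\ u\in A,\ u_n=\delta\epsilon;\\
(1,(\epsilon,\eta,\epsilon\eta)),\qquad(-1,(\epsilon,0,0)),\qquad(-1,(\epsilon,\eta,0)).
\end{gather*}
Put $f(h,u)=(h^{-1},(\chi_n(h)u_n)_n)$. For $g=(h,u)$ we have
$$f((s,v)g)f(g)^{-1}=(h^{-1}s^{-1}h,\ v'),$$
where $v'_n=\chi_n(h)v_n$ whenever $\chi_n(s)=1$. So $f$ takes arcs of $\cay(G,S_1)$ to arcs of $\cay(G,S_{-1})$. As $|S_1|=|S_{-1}|$, it is an isomorphism.

Suppose that $(\sigma,\tau)\in\aut(Q_8)\times\aut(A)$ takes $S_1$ to $S_{-1}$. Then $\sigma$ takes each fiber $\{h:(h,u)\in S_1\}$ to a fiber of $S_{-1}$. In both sets, the fibers containing $-1$ are $\{-1,\epsilon i\}$ and $\{-1,\epsilon i,\eta j\}$. So $\sigma(i)=\pm i$ and $\sigma(j)=\pm j$. Hence $\sigma$ takes the fiber $\{1,i,j,k\}$ of $S_1$ to a set $\{1,\epsilon i,\eta j,\epsilon\eta k\}$. No fiber of $S_{-1}$ has this form, a contradiction.

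\smallskip
(5) Let $G=Q_8\times\F_3\times\F_{p_1}$. Let $\theta\in\aut(Q_8)$ permute $i,j,k$ cyclically in this order, and let $\omega\in\F_{p_1}^\times$ have order $3$. The set $B=\{1,i,j,k\}$ is $\theta$-invariant, and it is the orbit of $1$ under the action $b\mapsto\theta(h)^{-1}bh$ of $Q_8$. Put
\begin{gather*}
C=\{(\pm\theta^n(i),0,\omega^n):n\in\F_3\},\\
S=C\cup(B^{-1}\times\{1\}\times\F_{p_1}),\qquad T=C\cup(B\times\{1\}\times\F_{p_1}),
\end{gather*}
and $f(h,y,u)=(\theta^y(h^{-1}),y,\omega^yu)$. Let $g=(h,y,u)$. For $(s,0,v)\in C$,
$$f((s,0,v)g)f(g)^{-1}=(\theta^y(h^{-1}s^{-1}h),0,\omega^yv)\in C.$$
For $s\in B^{-1}$, the first coordinate of $f((s,1,v)g)f(g)^{-1}$ is $\theta^y(\theta(h)^{-1}\theta(s^{-1})h)\in B$. So $f$ is an isomorphism from $\cay(G,S)$ to $\cay(G,T)$.

An automorphism of $G$ that takes $S$ to $T$ preserves $C$, so it acts on $\F_{p_1}$ as multiplication by some $\omega^n$. Let $\sigma$ be its restriction to $Q_8$. Then $\sigma\theta^{-n}$ fixes each of $i,j,k$ up to sign and takes $B^{-1}$ to $B$. So it negates all of $i,j,k$, which contradicts $ij=k$.
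\end{proof}

\section{Proof of Theorem~\ref{main}}

For odd primes $p$ and $q$, the group $C_2^5\times C_p$ is a DCI-group by~\cite[Theorem~1.1]{Ry}, and $C_2^4\times C_p\times C_q$ is one by Theorem~\ref{positive}. Hence so are all their subgroups.

Conversely, let $G$ be a DCI-group containing $C_2^3$. By~\cite[Theorem~1.1]{KM} (see also~\cite[Theorem~2]{Pal}), $G$ is a direct product of groups of pairwise coprime orders, each of which either is elementary abelian or has a Sylow $2$-subgroup isomorphic to $C_2$, $C_4$, $C_2^2$, or $Q_8$. The second possibility is excluded, so
$$G\cong C_2^k\times C_{p_1}\times\cdots\times C_{p_m}$$
for some $k\geq3$ and odd primes $p_1,\ldots,p_m$. By~\cite{Now}, $k\leq5$. By Theorem~\ref{negative}(1), $m\leq2$. If $k=5$, then $m\leq1$ by Theorem~\ref{negative}(2). Thus $G$ embeds in $C_2^5\times C_p$ or in $C_2^4\times C_p\times C_q$ for some odd primes $p$ and $q$. \qed

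\begin{thebibliography}{99}

\bibitem{Adam} A.~\'Ad\'am, \emph{Research problem 2-10}, J. Combin. Theory \textbf{2} (1967), 393.

\bibitem{BF} L.~Babai, P.~Frankl, \emph{Isomorphisms of Cayley graphs I}, Colloq. Math. Soc. J\'anos Bolyai \textbf{18} (1978), 35--52.

\bibitem{CLi} M.~Conder, C.~H.~Li, \emph{On isomorphisms of finite Cayley graphs}, European J. Combin. \textbf{19} (1998), 911--919.

\bibitem{EKP} S.~Evdokimov, I.~Kov\'acs, I.~Ponomarenko, \emph{On schurity of finite abelian groups}, Comm. Algebra \textbf{44} (2016), 101--117.

\bibitem{EP} S.~Evdokimov, I.~Ponomarenko, \emph{Schur rings over a product of Galois rings}, Beitr. Algebra Geom. \textbf{55} (2014), 105--138.

\bibitem{FK} Y.-Q.~Feng, I.~Kov\'acs, \emph{Elementary abelian groups of rank $5$ are DCI-groups}, J. Combin. Theory Ser.~A \textbf{157} (2018), 162--204.

\bibitem{HM} M.~Hirasaka, M.~Muzychuk, \emph{An elementary abelian group of rank $4$ is a CI-group}, J. Combin. Theory Ser.~A \textbf{94} (2001), 339--362.

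\bibitem{KM} I.~Kov\'acs, M.~Muzychuk, \emph{The group $\mathbb{Z}_p^2\times\mathbb{Z}_q$ is a CI-group}, Comm. Algebra \textbf{37} (2009), 3500--3515.

\bibitem{KMPRS} I.~Kov\'acs, M.~Muzychuk, P.~P.~P\'alfy, G.~Ryabov, G.~Somlai, \emph{CI-property of $C_p^2\times C_n$ and $C_p^2\times C_q^2$ for digraphs}, arXiv:2201.02725.

\bibitem{KR} I.~Kov\'acs, G.~Ryabov, \emph{The group $C_p^4\times C_q$ is a DCI-group}, arXiv:1912.08835.

\bibitem{Li} C.~H.~Li, \emph{The finite primitive permutation groups containing an abelian regular subgroup}, Proc. London Math. Soc. \textbf{87} (2003), 725--747.

\bibitem{M1} M.~Muzychuk, \emph{\'Ad\'am's conjecture is true in the square-free case}, J. Combin. Theory Ser.~A \textbf{72} (1995), 118--134.

\bibitem{M2} M.~Muzychuk, \emph{On \'Ad\'am's conjecture for circulant graphs}, Discrete Math. \textbf{176} (1997), 285--298.

\bibitem{M3} M.~Muzychuk, \emph{On the isomorphism problem for cyclic combinatorial objects}, Discrete Math. \textbf{197/198} (1999), 589--606.

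\bibitem{M4} M.~Muzychuk, \emph{An elementary abelian group of large rank is not a CI-group}, Discrete Math. \textbf{264} (2003), 167--185.

\bibitem{MS} M.~Muzychuk, G.~Somlai, \emph{The Cayley isomorphism property for $\mathbb{Z}_p^3\times\mathbb{Z}_q$}, arXiv:1907.03570.

\bibitem{Now} L.~Nowitz, \emph{A non-Cayley-invariant Cayley graph of the elementary abelian group of order $64$}, Discrete Math. \textbf{110} (1992), 223--228.

\bibitem{Pal0} P.~P.~P\'alfy, \emph{Isomorphism problem for relational structures with a cyclic automorphism}, European J. Combin. \textbf{8} (1987), 35--43.

\bibitem{Pal} P.~P.~P\'alfy, \emph{On the isomorphism problem of Cayley digraphs}, arXiv:2610.33692.

\bibitem{Ry} G.~Ryabov, \emph{The Cayley isomorphism property for the group $C_2^5\times C_p$}, arXiv:2005.14539.

\bibitem{Som1} G.~Somlai, \emph{Elementary abelian $p$-groups of rank $2p+3$ are not CI-groups}, J. Algebraic Combin. \textbf{34} (2011), 323--335.

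\bibitem{Som2} G.~Somlai, \emph{The Cayley isomorphism property for groups of order $8p$}, arXiv:1301.6797.

\bibitem{Sp} P.~Spiga, \emph{Elementary abelian $p$-groups of rank greater than or equal to $4p-2$ are not CI-groups}, J. Algebraic Combin. \textbf{26} (2007), 343--355.

\bibitem{Wi} H.~Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York, 1964.

\bibitem{WQYG} T.~Wu, L.~Qin, Y.~Yu, X.~Gao, \emph{A Sylow reduction for isomorphisms of Cayley graphs on abelian groups of cube-free order}, arXiv:2611.32366.

\end{thebibliography}

\end{document}
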